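# Periodic maximal hypersurfaces in Minkowski space of any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández and López classified the complete flat Lorentzian 3-manifolds that carry an entire maximal surface of finite type. We prove the corresponding classification in every dimension, allowing an arbitrary compact singular set and making no assumption of finite topology. If the quotient hypersurface is noncompact, the group need not even act properly on Minkowski space. We also prove completeness and determine the asymptotics of the embedded examples. Finally, we give a negative answer to a completeness question of Fernández and López.

## 1. Introduction

Let $\mathbb L=\mathbb R^n\times\mathbb R$, $n\ge2$, carry the form $\langle\,,\rangle=|dx|^2-dt^2$. Put $Q(w)=\langle w,w\rangle$ and $\pi(x,t)=x$. A *frame* is any time-oriented affine coordinate system of this kind.

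### Previous results

Entire smooth maximal graphs are hyperplanes, by Calabi and Cheng–Yau [CY]. Ecker [E] treated graphs with one singular point, and Fernández–López–Souam [FLS1] treated finitely many singular points when $n=2$. Hong and Yuan [HY] found the asymptotics of maximal graphs over the exterior of a bounded set in every dimension. None of these results allows a periodic singular set.

The periodic case is the subject of the main theorem of Fernández and López [FL]. Let $n=2$ and let $G$ act freely and properly on $\mathbb L$. Suppose $\mathbb L/G$ contains a maximal surface with finite topology and finitely many singular points, whose lift is a finitely sheeted entire multigraph. They prove that the subgroup $G_+^\uparrow$ preserving orientation and time orientation consists of spacelike translations and has rank at most two. The surface is complete, and it is compact exactly when the rank is two. They also determine its topology in the embedded case and the conformal type of its ends. Their proof uses complex analysis. Related work, such as [FLS2] and [CF], studies moduli and examples in the same dimension.

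For *compact* spacelike hypersurfaces, the structure of the ambient flat spacetime is known from work of Mess [M], Bonsante [Bo] and Barbot [Ba]. For noncompact ones maximality is essential. For example, the complete graph $t=\sqrt{1+x_1^2}$ is invariant under a boost composed with a translation in $x_2$, and this isometry generates a free and proper action. I know of no previous version of the theorem of [FL] for noncompact hypersurfaces with $n\ge3$.

### Setting

An *acausal graph* is the graph of a function $f:\mathbb R^n\to\mathbb R$ with $|f(x)-f(x')|<|x-x'|$ for $x\ne x'$. It meets each timelike line exactly once, so the notion does not depend on the frame.

A continuous map $X:M\to\mathbb L$ from a connected $n$-manifold is an *entire multigraph with $N<\infty$ sheets* if:

* **(a)** each $p\in M$ has a neighbourhood in which $Q(X(q)-X(p))>0$ for $q\neq p$;
* **(b)** in every frame, $\pi X$ is a homeomorphism ($N=1$) or, when $n=2$, an $N$-sheeted branched covering.

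Isolated branch points cannot occur for $n\ge3$, because punctured balls are simply connected. The lifts considered in [FL] satisfy (a) and (b), by equation (1) and Proposition 2.1 there.

**Standing hypotheses.** $X$ is an entire multigraph. $G$ is a discrete group of isometries of $\mathbb L$ that acts properly discontinuously on $M$, and $X$ is equivariant. There is a compact set $K\subset M$ such that, with $\Sigma=GK$, the map $X$ is a smooth spacelike immersion with zero mean curvature on $M^\circ=M\setminus\Sigma$.

No smoothness and no equation is imposed on $\Sigma$, which may have interior points.

### New results

**Theorem A.** *Under the standing hypotheses, for every $n\ge2$:*

1. *$M/G$ is complete: a path in $M^\circ$ that diverges in $M/G$ has infinite length.*
2. *Suppose that $M/G$ is noncompact, or that $G$ acts freely and properly on $\mathbb L$. Then $X(M)$ has points on both sides of every null hyperplane, and **$G$ preserves a spacelike hyperplane**. Thus $G\subset \mathrm{Isom}(\mathbb R^n)\times\{t\mapsto\pm t\}$ in a suitable frame. The group $G$ is virtually $\mathbb Z^k$ with $k\le n$, and $k=n$ exactly when $M/G$ is compact.*

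An invariant spacelike hyperplane is itself maximal, and orthogonal projection onto it is equivariant. This gives the classification.

**Corollary.** *A complete flat Lorentzian manifold $\mathbb L/G$ carries a hypersurface satisfying the standing hypotheses if and only if $G$ preserves a spacelike hyperplane $\Pi$. If $N=1$, the hypersurface is homeomorphic to the flat Riemannian manifold $\Pi/G$.*

For $n=2$ and a free proper action, $G_+^\uparrow$ acts on $\Pi$ by orientation-preserving isometries without fixed points, hence by translations. This recovers the classification in [FL]. Moreover, $M/G_+^\uparrow$ is a finite covering of a plane, cylinder or torus with finitely many branch points. So the finite topology assumed in [FL] is automatic.

Now let $N=1$ and let $M/G$ be noncompact. Then $X(M)$ is the graph of a function $f$, and $m=n-k\ge1$. By Theorem A and Bieberbach's theorem, a finite-index subgroup $G_0\cong\mathbb Z^k$ acts in a suitable frame by
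$$(x,y,t)\mapsto(x+\tau_\gamma,A_\gamma y,t),\qquad (x,y)\in\mathbb R^k\times\mathbb R^m. \tag{1}$$
Here the $\tau_\gamma$ form a lattice and $A_\gamma\in O(m)$.

**Theorem B.** *The frame in (1) can be chosen so that, uniformly in $x$,*
$$f=\begin{cases}a_\pm y+b_\pm+O(e^{-c|y|})\ \text{ as }y\to\pm\infty,& m=1,\\ b+a\log|y|+O(|y|^{-1}),&m=2,\\ b+a|y|^{2-m}+O(|y|^{1-m}),&m\ge3,\end{cases}$$
*where $|a_\pm|<1$ and $c>0$. In all cases $|Df|$ is bounded away from $1$ for large $|y|$.*

The case $k=0$ is contained in [HY], and the case $n=2$, $k=1$ in [FL]. Products of $\mathbb R^k$ with catenoids or wedges realize all the leading terms.

The alternative in Theorem A(2) cannot be omitted: take the hyperboloid, a cocompact lattice of $O(n,1)$ preserving it, and $\Sigma=M$. Compactness of $K$ is also needed. Fernández and López ask, after their Main Theorem, whether entire maximal surfaces with an infinite closed discrete singular set are complete.

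**Proposition C.** *There is a bounded entire maximal graph in $\mathbb L^3$, with closed discrete singular set, that is not complete.*

The main new ingredients are two maximum principle arguments, Lemmas 4 and 5, which replace the complex analysis of [FL].

## 2. Preliminaries

Put $Y=X(M)$. Let $\Gamma\subset G$ be the subgroup, of index at most two, that preserves time orientation. A *null function* is a function $c(t-\omega\cdot x)+c'$ with $c>0$ and $|\omega|=1$. We regard functions on $\mathbb L$ also as functions on $M$. Note that $\pi X$ is proper.

**Lemma 1.** *The set $Y$ is a union of $N$ acausal graphs $f_1\le\dots\le f_N$. The lowest one, $S$, is $\Gamma$-invariant. Moreover:*

1. *no null function attains its infimum on $Y$ or on $S$;*
2. *for $\gamma\in\Gamma$ and $\xi\in Y$, the vector $\gamma\xi-\xi$ is zero or spacelike.*

*Proof.* Let $f_1(x)\le\dots\le f_N(x)$ be the heights of the points over $x$, counted with multiplicity. Let $x'\ne x$ be close to $x$. By (a) and (b), the heights over $x$ and $x'$ can be paired so that paired heights differ by less than $|x-x'|$. Hence $|f_j(x)-f_j(x')|<|x-x'|$. Applying this along segments gives the same inequality for all $x\neq x'$.

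The graph $S$ is the boundary of the chronological future of $Y$, so it is $\Gamma$-invariant. Statement 1 holds because $f_j(x)-\omega\cdot x$ strictly decreases in the direction $\omega$. If $\gamma\xi-\xi$ were nonzero and causal, the points $\gamma^j\xi$ would be distinct and pairwise causally related. Each of the $N$ graphs contains at most one of them, a contradiction. ∎

On $M^\circ$ let $\nu$ be the future unit normal and $A$ the shape operator. In Sections 2–4, $\nabla$ and $\Delta$ are the intrinsic gradient and Laplacian, and $\bar\nabla$ is the Lorentzian gradient. We use the standard identities
$$\Delta X=0,\qquad \Delta\nu=|A|^2\nu,\qquad \mathrm{Ric}=A^2\ge0,\qquad \Delta Q(X-o)=2n\quad(o\in\mathbb L).$$
The tangential part of a vector $W$ satisfies $|W^\top|^2=Q(W)+\langle W,\nu\rangle^2$.

The next lemma is a local form of the Cheng–Yau estimate [CY].

**Lemma 2.** *Let $U$ be a relatively compact open subset of a smooth maximal hypersurface. Put $z=Q(X-o)$ and $w=\langle X-o,\nu\rangle$. Suppose that $0\le z<R^2$ on $U$ and $z=R^2$ on $\partial U$. Then $|w|\le C_nR$ and $|\nabla z|\le C_nR$ on $U\cap\{z\le R^2/4\}$.*

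*Proof.* Let $T=(X-o)^\top$. Then $\nabla z=2T$, $|T|^2=z+w^2$ and $\Delta w=|A|^2w$. Since $A$ is trace free,
$$|\nabla w|^2=|AT|^2\le\tfrac{n-1}{n}|A|^2|T|^2 .$$
Put $\phi=R^2-z$. At a positive maximum of $|w|\phi^n$ we have $\nabla w/w=2nT/\phi$ and $T\ne0$. Therefore $|A|^2\ge 4n^3w^2/((n-1)\phi^2)$. At the same point,
$$0\ge\Delta\log(|w|\phi^n)=|A|^2-\frac{4(n^2+n)(z+w^2)}{\phi^2}-\frac{2n^2}{\phi}.$$
Together these give
$$\tfrac n{n-1}w^2\le(n^2+n)z+\tfrac12n^2\phi\le(n^2+n)R^2.$$
Thus $|w|\phi^n\le nR^{2n+1}$ on all of $U$. Both estimates follow. ∎

## 3. Completeness

For $p\in M^\circ$, let $d(p)\in(0,\infty]$ be the infimum of the lengths of paths in $M^\circ$ that start at $p$ and leave every compact subset of $M^\circ$. The function $d$ is $G$-invariant. By the Hopf–Rinow argument, closed intrinsic balls about $p$ of radius less than $d(p)$ are compact, and their points are joined to $p$ by minimizing geodesics.

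**Proposition 3.** *For each $r>0$ there is a compact set $K_r\supset K$ such that $d\ge r$ outside $GK_r$.*

*Proof.* For $p\in M^\circ$ put $z_p=Q(X-X(p))$. Let $U_p(R)$ be the component of $\{z_p<R^2\}\subset M$ containing $p$, and set
$$\rho(p)=\sup\{R: U_p(R)\cap\Sigma=\emptyset\}.$$
These definitions use no frame, so $\gamma U_p(R)=U_{\gamma p}(R)$ and $\rho(\gamma p)=\rho(p)$ for $\gamma\in G$.

*Step 1: the shape of $U_p(R)$.* Fix a frame and translate it so that $X(p)=0$. The map $\pi X$ is a local diffeomorphism on $M^\circ$. So each ray $s\mapsto s\omega$, $|\omega|=1$, has a maximal lift $c_\omega:[0,b(\omega))\to M^\circ$ starting at $p$. The lifts form a smooth section of $\pi X$ over the open star-shaped set $\{s\omega:s<b(\omega)\}$. Its image under $X$ is a graph $t=F(x)$ with $|DF|<1$.

The function $s-|F(s\omega)|$ is strictly increasing, and
$$\frac{d}{ds}z_p(c_\omega(s))\ge2\big(s-|F(s\omega)|\big)>0\qquad(s>0). \tag{2}$$
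The positive function $Z(\omega)=\sup_s z_p(c_\omega(s))$ is lower semicontinuous. Let $\rho_0^2\in(0,\infty]$ be its minimum, attained at $\omega_0$.

If $R<\rho_0$, each lifted ray crosses $\{z_p=R^2\}$ exactly once, and transversally. The parts of the rays before these crossings form a connected open set with compact closure in $M^\circ$ and with boundary in $\{z_p=R^2\}$. This set is therefore $U_p(R)$, and $z_p\ge0$ on it.

If $\rho_0<\infty$, then $b(\omega_0)<\infty$ by (2). Since $\pi X$ is proper, $c_{\omega_0}(s)$ has an accumulation point as $s\to b(\omega_0)$. This point lies in $\Sigma$, since otherwise the lift would extend. It also lies in $U_p(R)$ for every $R>\rho_0$. Hence $\rho_0=\rho(p)$ in all cases.

Apply Lemma 2 to $U_p(R)$ with $R<\rho(p)$. A path from $p$ needs length at least $R/(4C_n)$ to reach $\{z_p=R^2/4\}$. So
$$d(p)\ge\rho(p)/(4C_n).\tag{3}$$

*Step 2: $\{\rho\le R_0\}$ is bounded modulo $G$.* Let $K'$ be a compact neighbourhood of $K$. By (a) and compactness there is $\delta>0$ with the following property. Each $q\in K'$ has a compact neighbourhood $W$ with $\operatorname{diam}\pi X(W)<1$ and $Q(X-X(q))\ge\delta$ on $\partial W$.

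Suppose $\rho(p)\le R_0$. By Step 1, there are $R<\rho(p)$ and $q\in U_p(R)\cap GK'$. After moving both points by an element of $G$, we may assume $q\in K'$. Apply Step 1 to the new point $p$. It gives an arc in $M^\circ$ from $q$ to $p$ lying over a straight segment, say of length $\lambda$.

Parametrize this arc by the horizontal distance $s$ from $q$, and let $\tau(s)$ be the change in height. If $\lambda\ge1$, the arc meets $\partial W$ at some $s_1<1$, where $s_1-|\tau(s_1)|\ge\delta/2$. Since $|\tau'|<1$, we also have $\lambda-|\tau(\lambda)|\ge\delta/2$. Hence
$$R_0^2\ge z_p(q)=\lambda^2-\tau(\lambda)^2\ge\delta\lambda/2.$$
Thus $\pi X(p)$ is within distance $\max(1,2R_0^2/\delta)$ of $\pi X(K')$, and $p$ lies in a compact set depending only on $R_0$. With (3), this proves the proposition. ∎

A path in $M^\circ$ that diverges in $M/G$ passes through points where $d$ is arbitrarily large, so it has infinite length. This proves Theorem A(1).

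## 4. Null half-spaces and wedges

The barrier in the next lemma is modelled on Kobayashi's Enneper surface of the second kind [K].

**Lemma 4.** *If a null function $u$ is bounded below on $Y$, then $\Sigma\neq\emptyset$ and $\inf_Yu=\inf_\Sigma u$.*

*Proof.* Suppose $\inf_Y u<\inf_\Sigma u$, with $\inf\emptyset=+\infty$. Since $\inf_Su=\inf_Yu$, there is $o\in S$ with $u(o)<\inf_\Sigma u$. Take $o$ as the origin and write
$$\phi=u(o)-u=\langle\ell,\cdot\rangle,$$
where $\ell$ is a future null vector. On $S$ the function $\phi$ is bounded above, and it is positive somewhere by Lemma 1.

By acausality there is $\varepsilon>0$ with $|f_1(x)|\le|x|-\varepsilon$ for $|x|\ge1$. So $Q$ is nonnegative and proper on $S$. Put
$$\alpha=2n+2,\qquad \Psi=\lambda Q-\max(\phi,0)^\alpha .$$
For small $\lambda>0$, the restriction $\Psi|_S$ attains a negative minimum at some $\xi=X(p)$. There $\phi>0$, so $p\in M^\circ$.

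At $\xi$ we have $\bar\nabla\Psi=2\lambda\xi-\alpha\phi^{\alpha-1}\ell$ and $0\le\lambda Q(\xi)<\phi^\alpha$. Hence
$$Q(\bar\nabla\Psi)=4\lambda\big(\lambda Q(\xi)-\alpha\phi^\alpha\big)\in[-4\lambda\alpha\phi^\alpha,0),\qquad \langle\bar\nabla\Psi,\ell\rangle=2\lambda\phi>0 .$$
It follows that $\partial_t\Psi>0$ near $\xi$. Since $Y$ lies on or above $S$, the function $\Psi\circ X$ has a local minimum at $p$.

In particular $\bar\nabla\Psi$ is normal to the hypersurface at $p$, so
$$|\nabla\phi|^2=\langle\ell,\nu\rangle^2=\frac{4\lambda^2\phi^2}{-Q(\bar\nabla\Psi)}\ge\frac\lambda\alpha\,\phi^{2-\alpha}.$$
Therefore
$$0\le\Delta\Psi=2n\lambda-\alpha(\alpha-1)\phi^{\alpha-2}|\nabla\phi|^2\le(2n-\alpha+1)\lambda<0,$$
a contradiction. ∎

Say that $Y$ *lies in a wedge* if two null functions with nonparallel gradients are both positive on $Y$.

**Lemma 5.** *If $M/G$ is noncompact, then $Y$ does not lie in a wedge.*

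*Proof.* Suppose $u,v$ are two such functions, scaled so that $\langle\bar\nabla u,\bar\nabla v\rangle=-2$. Put $h=\sqrt{uv}$ and $W=\bar\nabla u/u-\bar\nabla v/v$. Then $Q(W)=4/h^2$. Since $u$ and $v$ are harmonic on $M^\circ$,
$$\Delta h=-\frac h4|W^\top|^2\le-\frac1h. \tag{4}$$

We first derive a lower bound for $h$. Let $p_0\in M^\circ$ and $R<d(p_0)$, and let $r$ be the intrinsic distance from $p_0$. On the compact ball $\{r\le R\}$ put
$$w=1-\frac{r^2}{R^2},\qquad g(w)=w\sqrt{1-\log w},\qquad \psi=cR\,g(w),$$
where $g(0)=0$ and $c=(2n+4)^{-1/2}$.

Write $L=1-\log w$. On $(0,1]$ we have $L\ge1$ and $wL\le1$, so
$$0<g'=\sqrt L-\frac1{2\sqrt L}\le\frac1g,\qquad 0>g''=-\frac{1+1/(2L)}{2g}\ge-\frac1g .$$
Since $\mathrm{Ric}\ge0$, Laplacian comparison gives $\Delta w\ge-2n/R^2$ in Calabi's barrier sense [Ca]. Also $|\nabla w|^2\le4/R^2$. Thus, in the same sense,
$$\Delta\psi\ge-\frac{c(2n+4)}{Rg}=-\frac1\psi\qquad\text{on }\{r<R\}.$$
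A positive maximum of $\psi-h$ would be interior. There we would get $-1/\psi\le\Delta h\le-1/h$, that is, $\psi\le h$. So no such maximum exists, and
$$h\ge cR\,g(1-r^2/R^2)\qquad\text{on }\{r\le R\}. \tag{5}$$

Evaluating (5) at $p_0$ shows that $d$ is finite everywhere. Since $M/G$ is noncompact, Proposition 3 shows that $d$ is unbounded. Choose $p_0$ with $R:=d(p_0)-1$ large.

There is a path from $p_0$, of length less than $R+2$, that leaves every compact subset of $M^\circ$. Let $p$ be its point at arclength $R-1$. Then $d(p)<3$, so $p\in GK_3$. After moving $p_0$ and $p$ by an element of $G$, we may assume $p\in K_3$. The function $h$ is kept fixed, since (5) holds for every centre.

As $r(p)\le R-1$, we have $w(p)\ge1/R$. Now (5) gives
$$\max_{K_3}h\ge cR\,g(1/R)=c\sqrt{1+\log R}.$$
This is false for large $R$. ∎

The compact case does not use maximality. The argument follows Mess [M] and Bonsante [Bo], and we include it because $S$ need not be smooth.

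**Lemma 6.** *If $M/G$ is compact and $G$ acts freely and properly on $\mathbb L$, then $Y$ does not lie in a wedge.*

*Proof.* Suppose it does. Let $C$ be the intersection of the sets $\{u\ge0\}$ over all null functions $u$ that are nonnegative on $Y$. Then $C$ is $\Gamma$-invariant and is the epigraph of a convex function on $\mathbb R^n$. By compactness of the sphere of directions $\omega$, each point of $\partial C$ lies on one of the hyperplanes $\{u=0\}$. So $Y\subset\operatorname{int}C$ by Lemma 1.

Let $\xi\in S$. The part of $C$ in the causal past of $\xi$ is convex, and it is compact because $C$ lies in a closed wedge. On this set, $\eta\mapsto-Q(\xi-\eta)$ has a positive maximum. The maximum point $\kappa(\xi)$ is unique, by the reverse triangle inequality. Uniqueness and compactness show that $\kappa$ is continuous and $\Gamma$-equivariant.

The first variation gives
$$\langle\xi-\kappa(\xi),\eta-\kappa(\xi)\rangle\le0\qquad\text{for all }\eta\in C.$$
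So $\kappa(\xi)\in\partial C$, and $C$ has both a spacelike and a null support hyperplane there. A convex function is differentiable almost everywhere, so $\kappa:S\to\partial C$ is not onto.

Both $S$ and $\partial C$ are homeomorphic to $\mathbb R^n$, and $\Gamma$ acts freely and properly on them. Hence $\kappa$ induces a homotopy equivalence $S/\Gamma\to\partial C/\Gamma$. The source is a closed $n$-manifold, so this map is nonzero on $H_n(\,\cdot\,;\mathbb Z/2)$. But it factors through the complement of a point, where $H_n$ vanishes. This is a contradiction. ∎

## 5. Proof of Theorem A(2)

Call $\gamma\in\Gamma$ elliptic, parabolic or loxodromic according to the action of its linear part on $\mathbb H^n$. Calculations of the following kind go back to [M] and [Ba].

**Lemma 7.** *Let $\gamma\in\Gamma$.*

1. *If $\gamma$ is loxodromic, let $u,v$ be null functions with $u\circ\gamma=au$ and $v\circ\gamma=a^{-1}v$, $a\neq1$. Then $u$ and $v$ are both positive on $Y$ or both negative on $Y$.*
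2. *If $\gamma$ is parabolic, some null function is bounded above or below on $Y$.*

*Proof.* (1) Such $u,v$ exist and are unique up to scale and order. We may choose a frame with $u=t-x_1$ and $v=t+x_1$. Then $\gamma$ acts on the other coordinates by a Euclidean isometry, so
$$Q(\gamma^j\xi-\xi)=(a^j+a^{-j}-2)\,u(\xi)v(\xi)+O(j^2).$$
By Lemma 1, $uv\ge0$ on $Y$.

Along an acausal graph, $u$ strictly decreases and $v$ strictly increases in the $x_1$ direction. So a zero of $u$ or $v$ on $Y$ would give a point with $uv<0$. The claim follows because $Y$ is connected.

(2) Put the linear part of $\gamma$ in normal form and shift the origin. We obtain coordinates $(u,s,x',v)$, with $x'\in\mathbb R^{n-2}$ and $u$ a null function, in which
$$Q=-2uv+s^2+|x'|^2,\qquad\gamma(u,s,x',v)=(u+c,\ s+u,\ Bx',\ v+s+u/2).$$
Here $B$ is a Euclidean isometry. Iterating gives $Q(\gamma^j\xi-\xi)=-c^2j^4/12+O(j^3)$, so $c=0$ by Lemma 1.

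Let $\beta$ be the translation length of $B$. Then
$$Q(\gamma^j\xi-\eta)=\big(u(\xi)u(\eta)+\beta^2\big)j^2+O(j).$$
If $N=1$, acausality gives $u(\xi)u(\eta)\ge-\beta^2$ for all $\xi,\eta\in Y$. So $u$ is bounded on one side.

If $N>1$, then $n=2$. A point with $u=0$ is displaced by $s\,\partial_v$, and $\partial_v$ is null. By Lemma 1, $Y\cap\{u=0\}$ lies on the null line $\{u=s=0\}$, and is therefore finite. Its preimage in $M$ is finite and cannot disconnect $M$. So $u$ does not change sign. ∎

Now assume the hypothesis of Theorem A(2).

**Step 1: every null function is unbounded above and below on $Y$.** Suppose a null function $u$ has $\inf_Yu=0$. Any such function is positive on $Y$ by Lemma 1. By Lemmas 5 and 6, all such functions are positive multiples of $u$. Hence $u\circ\gamma=a(\gamma)u$ for $\gamma\in\Gamma$.

If some $a(\gamma)\ne1$, then $\gamma$ is loxodromic and Lemma 7(1) puts $Y$ in a wedge, which is impossible. So $u$ is $\Gamma$-invariant. Since $\Sigma/\Gamma$ is compact, $\inf_\Sigma u>0$, contradicting Lemma 4.

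Reversing time excludes upper bounds. This proves the assertion about null hyperplanes.

**Step 2: the linear part of $G$ is bounded.** By Step 1 and Lemma 7, all elements of $\Gamma$ are elliptic. A group of isometries of $\mathbb H^n$ with no loxodromic element fixes a point of $\mathbb H^n$ or of $\partial\mathbb H^n$ [Gr, §8.2]. In the first case we are done.

In the second case the linear parts lie in the stabilizer $P\cong\mathrm{Isom}(\mathbb R^{n-1})$ of a null vector. Being elliptic, each has a fixed point in $\mathbb R^{n-1}$. The group $\Gamma$ is discrete in the amenable group $P\ltimes\mathbb R^{n+1}$, so it has no nonabelian free subgroup. By the Tits alternative [T] it is virtually solvable. Hence the closure of its image in $O(n-1)$ has a torus as identity component, and some finite-index subgroup $\Gamma_1$ has abelian image in $O(n-1)$.

Commutators in the image of $\Gamma_1$ in $P$ are then translations with a fixed point, so they are trivial. Commuting Euclidean isometries that each have a fixed point have a common one: they all act trivially on an invariant affine subspace of least dimension. So the linear part of $\Gamma_1$, and hence that of $G$, is bounded.

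**Step 3: an invariant hyperplane.** By Step 2 there is a frame in which every linear part sends $\partial_t$ to $\pm\partial_t$. Then $G$ is a discrete group of Euclidean isometries of $\mathbb R^{n+1}$. By Bieberbach's theorem [R, §5.4], there are a $G$-invariant affine subspace $E$, of some dimension $k$, and a finite-index subgroup $G_0\cong\mathbb Z^k$ of $\Gamma$ acting on $E$ as a lattice of translations.

We claim that $E$ is spacelike. The function $F=t-f_1\circ\pi$ is $G_0$-invariant, so it is bounded on $E$. Suppose $w\neq0$ is a future causal vector parallel to $E$. Acausality of $S$ gives $F(\xi+w)-F(\xi)>0$ for $\xi\in E$. This difference is continuous and periodic on $E$, so it has a positive lower bound. Then $F$ is unbounded on $E$, a contradiction.

Let $e$ be the component of $\partial_t$ that is Lorentz-orthogonal to $E$. It is timelike, and $G$ preserves it up to sign. The hyperplane $\Pi$ containing $E$ and orthogonal to $e$ is therefore spacelike and $G$-invariant.

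The projection $M\to\Pi$ is proper, onto and equivariant. So $M/G$ is compact exactly when $\Pi/G$ is, that is, when $k=n$. ∎

## 6. Proof of Theorem B

From now on $\Delta$ is the Euclidean Laplacian. A *solution* is a smooth function with $|Df|<1$ and
$$\Delta f+\frac{D^2f(Df,Df)}{1-|Df|^2}=0. \tag{6}$$
Solutions obey the comparison principle on compact domains, and invariant solutions obey it on domains that are compact modulo $G_0$.

Call a 1-Lipschitz function *maximizing* if, on all sufficiently small balls, it maximizes $\int\sqrt{1-|Df|^2}$ for its own boundary values. We use these results of Bartnik and Simon [BS, §§1, 3, 4]:

* On a bounded domain, boundary data with a 1-Lipschitz extension admit a maximizer.
* Locally uniform limits of solutions are maximizing.
* A null segment in a maximizing graph extends, in each direction, to the boundary of the domain or to infinity.
* A maximizing function whose graph has no null segment is a solution.

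A 1-Lipschitz entire graph containing a null line is a null hyperplane. Together with [CY], these facts show that every entire maximizing function is affine (compare [E]).

**Lemma 8.** *For each $\theta\in[0,1)$ there are $\varepsilon>0$ and $\theta'<1$ with the following property. If $f$ is a solution on $B_2(0)$ and $|f-l|\le\varepsilon$ for an affine $l$ with $|Dl|\le\theta$, then $|Df(0)|\le\theta'$.*

*Proof.* Assume $Df(0)\neq0$. Put $R^2=(1-\theta^2)/2$, $x_0=-\frac R2Df(0)/|Df(0)|$ and $o=(x_0,f(x_0))$. The function $z=Q(X-o)$ is nonnegative on the graph. For small $\varepsilon$ it exceeds $R^2$ over $\partial B_1(x_0)$, and it is at most $R^2/4$ over $0$. Lemma 2 gives
$$\frac{\frac R2(|Df(0)|-\theta)-2\varepsilon}{\sqrt{1-|Df(0)|^2}}\le C_nR .$$
Now take $\varepsilon\le R(1-\theta)/8$. ∎

Where $|Df|\le\theta'<1$, equation (6) is uniformly elliptic. There we have the Harnack inequality and, at the centre of a ball $B$ of radius $r$, the interior estimates [GT]
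$$r|Df|+r^2|D^2f|\le C\operatorname{osc}_Bf. \tag{7}$$

Let $f$ be as in Theorem B. Choose $r_0$ so that the singular set lies over $\{|y|<r_0\}$.

### The case $m=1$

Passing to a subgroup of index at most two, assume $A_\gamma=1$. It suffices to treat $y\ge r_0$. The oscillation of $f$ on each slice $\{y=\text{const}\}$ is at most a fixed constant $C$.

By comparison, on $r_0\le y\le R$ the function $f$ is within $C$ of the affine function of $y$ that agrees with $f(0,y)$ at $r_0$ and $R$. Letting $R\to\infty$ shows that $F=f-ay$ is bounded for some $|a|\le1$.

Suppose $a=1$. Comparison with affine functions of slope less than $1$ gives, in the limit, $f\ge\min_{y=r_0}f+y-r_0$. This contradicts acausality. The case $a=-1$ is symmetric. So $|a|<1$, and Lemma 8, rescaled, gives $|Df|\le\theta'<1$ for large $y$.

There $F$ solves a uniformly elliptic equation $a^{ij}\partial_{ij}F=0$. The barriers $\pm\varepsilon y$ show that the supremum and infimum of $F$ on $\{y\ge s\}$ are attained on $\{y=s\}$. Harnack's inequality on the torus $\{y=s+1\}/G_0$ then gives
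$$\operatorname{osc}_{y\ge s+1}F\le\vartheta\operatorname{osc}_{y\ge s}F$$
with a fixed $\vartheta<1$. So $F$ converges exponentially to a constant.

### The case $m\ge2$

The overall scheme, growth control followed by blow-down and linearization, follows [HY].

**Step 1: reduction to $f\ge0$.** Let $T_R=\{|y|\le R\}$, $R>r_0$. Maximize the area over $T_R/G_0$ among invariant 1-Lipschitz functions equal to $f$ on $\partial T_R$. A maximizer $v_R$ exists, by Arzelà–Ascoli and concavity of the integrand. It is bounded and maximizing. A null segment in its graph would extend to one joining two points of the graph of $f$, which is impossible. So $v_R$ is a solution.

Put $w_R=v_R+f(0)-v_R(0)$. Since $T_{r_0}/G_0$ is compact, $|f-w_R|\le C$ on $T_{r_0}$, with $C$ independent of $R$. On $\partial T_R$ the difference $f-w_R$ is constant. After replacing $f$ by $-f$ if necessary, this constant is nonnegative along a sequence $R\to\infty$. Comparison gives $f\ge w_R-C$ on $T_R$.

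A subsequence of the $w_R$ converges to an invariant affine function $w$ with $f\ge w-C$. By Theorem A(2), $|Dw|<1$. Invariance means that $Dw$ lies in $\mathbb R^m$ and is fixed by every $A_\gamma$. So the boost that makes $w$ constant commutes with $G_0$. After this boost and a vertical translation, and with a larger $r_0$, we have $f\ge0$ and (1) still holds.

**Step 2: the minimum grows slowly.** Let $\mu(R)=\min_{|y|=R}f$. For $a>0$, the catenoid $\kappa_a(|y|)$ is a solution, where
$$\kappa_a(r)=\int_{r_0}^r\frac{a\,ds}{\sqrt{a^2+s^{2m-2}}}.$$
Suppose that for every $a$ there are arbitrarily large $R$ with $\mu(R)\ge\kappa_a(R)$. Then comparison gives $f\ge\kappa_a(|y|)$ for $|y|\ge r_0$. Letting $a\to\infty$ gives $f\ge|y|-r_0\ge y_1-r_0$ everywhere, contrary to Theorem A(2). So for some $a$ we have $\mu(R)<\kappa_a(R)$ for all large $R$. In particular $\mu(R)=O(\log R)$.

**Step 3: $f=o(|y|)$.** Take points $(x_i,y_i)$ with $R_i=|y_i|\to\infty$. A subsequence of
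$$F_i(x,y)=f(x_i+R_ix,R_iy)/R_i$$
converges locally uniformly to some $F\ge0$. By periodicity, $\mu(R_i)$ is attained at a point whose $x$-coordinate is within a bounded distance of $x_i$. So $F$ vanishes at some point with $|y|=1$.

Suppose $F>0$ on a closed ball $B$, and let $B'\supset B$ be a larger concentric closed ball in $\{y\ne0\}$. Compare the $F_i$ with a fixed $n$-dimensional catenoid that vanishes on $\partial B'$ and is small and positive on $\partial B$. This gives $F>0$ in the interior of $B'$.

Hence $\{F>0\}$ is open and closed in the connected set $\{y\neq0\}$, and so it is empty. Thus $f(x_i,y_i)/R_i\to0$, as required.

Write $r=|y|$. Lemma 8 now gives $|Df|\le\theta'<1$ for large $r$. Each point with $r=R$ is joined to a point where $f=\mu(R)$ by a chain of boundedly many balls of radius $R/4$ centred on $\{r=R\}$. Harnack's inequality gives $f=O(\log r)$. By (6) and (7), $\Delta f=O(r^{-7/2})$.

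**Step 4: the expansion.** Put $\Phi=\log r$ if $m=2$, and $\Phi=r^{2-m}$ if $m\ge3$. We claim that for nonintegral $\beta>0$,
$$\Delta f=O(r^{-2-\beta})\quad\Longrightarrow\quad f=b+a\Phi+O(r^{-\min(\beta,m-1)}). \tag{8}$$

Let $Z=(\mathbb R^k\times S^{m-1})/G_0$, and let $\bar f(r)$ be the mean of $f$ over $Z$ at radius $r$. Integrating $(r^{m-1}\bar f')'=O(r^{m-3-\beta})$ gives $\bar f=b+a\Phi+O(r^{-\beta})$.

Split $H=f-\bar f$ into its mean over the spheres $S^{m-1}$ and a remainder. The first part is a function of mean zero on the torus $\mathbb R^k/\{\tau_\gamma\}$, and it vanishes if $k=0$. The second has mean zero on each sphere. The splitting is orthogonal and commutes with $\Delta_x$ and $\Delta_{S^{m-1}}$. The Poincaré inequalities on the torus and the sphere give, for large $r$,
$$-\int_ZH\,(\Delta_x+r^{-2}\Delta_{S^{m-1}})H\ \ge\ \frac{m-1}{r^2}\int_ZH^2 .$$
So wherever $J(r)=\|H(r,\cdot)\|_{L^2(Z)}$ is positive and $r$ is large,
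$$\mathcal LJ:=J''+\frac{m-1}rJ'-\frac{m-1}{r^2}J\ge-Cr^{-2-\beta}.$$

We have $\mathcal Lr=\mathcal Lr^{1-m}=0$ and $\mathcal Lr^{-\beta}=(\beta+1)(\beta-m+1)r^{-2-\beta}$. Hence for large $r_1$ there is a positive function $V=C_1r^{-\beta}+C_2r^{1-m}$ on $[r_1,\infty)$ with $\mathcal LV=-Cr^{-2-\beta}$ and $V(r_1)\ge J(r_1)$. Since $J=o(r)$, the maximum principle gives $J\le V+\varepsilon r$ for every $\varepsilon>0$. So $J\le V$.

Consider a ball of radius $r/2$ in $\mathbb R^n$ centred on $\{|y|=r\}$. It meets $O(r^k)$ fundamental domains of $G_0$, so the mean of $H^2$ over it is at most $C\sup_{[r/2,3r/2]}J^2$. The interior estimate for Poisson's equation now gives $H=O(r^{-\min(\beta,m-1)})$. This proves (8).

Start with $\beta=3/2$. For $m=2$ this finishes the proof. If $m\ge3$ and $\beta<m-1$, then (8) gives $f-b=O(r^{-\sigma})$ with $\sigma=\min(\beta,m-2)$. By (6) and (7), $\Delta f=O(r^{-3\sigma-4})$. Since $3\sigma+2\ge\beta+1$, we may replace $\beta$ by $\beta+1$. After finitely many steps $\beta>m-1$, and (8) is the stated expansion. ∎

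## 7. Proof of Proposition C

For $j\ge1$ let $p_j=(j,0)\in\mathbb R^2$. Put $t_j=0$ for even $j$ and $t_j=1-4^{-j}$ for odd $j$.

On $B_{i+1}(0)\setminus\{p_1,\dots,p_i\}$ prescribe the boundary value $t_j$ at $p_j$ and $0$ on the outer circle. These data strictly decrease distances. By the results of [BS] quoted above, the maximizer is a solution, and by comparison it takes values in $[0,1]$.

As $i\to\infty$, a subsequence converges to a 1-Lipschitz function $f:\mathbb R^2\to[0,1]$ with $f(p_j)=t_j$, maximizing away from the $p_j$. Since $f$ is bounded, a null segment in its graph would extend to one joining two of the points $(p_j,t_j)$. This is impossible. So the graph is acausal, and $f$ is a solution away from the $p_j$.

The ray $\{(s,0):s\ge1\}$ lifts to a divergent path on the graph. By Jensen's inequality its length is at most
$$\sum_{j\ge1}\sqrt{1-(t_{j+1}-t_j)^2}\le\sum_{j\ge1}\sqrt2\,2^{-j}<\infty .$$
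So the graph is incomplete.

It remains to check that each $p_j$ is either regular or singular in the sense of [FL], meaning that the conformal factor of the metric tends to zero there. A punctured neighbourhood of $p_j$ is conformally a punctured disc or an annulus.

In the first case the bounded harmonic map $X$ extends smoothly across the puncture. The point is regular unless the conformal factor vanishes there. In the second case $X$ is constant on a boundary circle and extends across it by reflection. Its tangential derivative vanishes on that circle, and hence so does the conformal factor.

By Theorem A(1) with $G$ trivial, infinitely many of the $p_j$ are singular. ∎
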